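\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Ground states of every mass]{Ground states of every mass for the Schr\"odinger equation with long-range potential and general nonlinear term: Mass super-critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solutions $(\lambda,u)\in\R\times H^1(\R^N)$, $N\ge3$, of
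$$-\Delta u+V(x)u+\lambda u=g(u),\qquad \int_{\R^N}u^2dx=a,$$
where $g$ is mass super-critical at infinity. Let $e(a)$ be the infimum of the energy over all solutions of mass $a$. We prove that $e(a)$ is negative and attained for every $a>0$ when $V$ has an attractive long-range tail. Neither smallness nor symmetry is required, and every molecular Coulomb potential of positive total charge is allowed. When $g$ is mass super-critical everywhere, we determine the exact order, as $a\to\infty$, of the energy and of the frequency of ground states, and we show that these states change sign. For the cubic equation with Coulomb potential in $\R^3$ we obtain $-e(a)\asymp\sqrt a$. Finally, for $N\ge5$ we construct an attractive potential decaying like $|x|^{-2}$ which has infinitely many solutions of a given mass, but no ground state.
\end{abstract}

\maketitle

\section{Introduction}

A standing wave $\Phi(x,t)=e^{i\lambda t}u(x)$, with $u$ real, solves the focusing Schr\"odinger equation
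$$i\partial_t\Phi+\Delta\Phi-V(x)\Phi+f(|\Phi|^2)\Phi=0$$
exactly when
\begin{equation}\label{eq}
-\Delta u+V(x)u+\lambda u=g(u)\quad\text{in }\R^N,
\end{equation}
where $g(s)=f(s^2)s$. The evolution preserves the mass $\|u\|_2^2$ and the energy
$$J[u]=\frac12Q[u]-\int G(u),\qquad Q[u]:=\int\big(|\nabla u|^2+Vu^2\big),\qquad G(s):=\int_0^sg.$$
In the \emph{fixed mass problem} one prescribes $\|u\|_2^2=a$ and regards the frequency $\lambda$ as an unknown. Put
$$\K_a:=\big\{u\in H^1(\R^N):\ \|u\|_2^2=a,\ u\text{ solves \eqref{eq} for some }\lambda\in\R\big\},\qquad e(a):=\inf_{\K_a}J.$$
As in \cite{BBJV,S1}, a \emph{ground state} of mass $a$ is a function $u\in\K_a$ with $J[u]=e(a)$. If $G$ grows faster than $|s|^{2+4/N}$, then $J$ is unbounded below on every sphere of $L^2$, so ground states cannot be found by global minimization. We ask for which potentials they nevertheless exist at every mass, and what they look like.

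\subsection{A brief review of the case without potential}
For $V\equiv0$, Jeanjean \cite{J} constructed a mountain pass solution of every mass under conditions of Ambrosetti--Rabinowitz type. Under a further monotonicity condition, this solution minimizes $J$ on the Pohozaev manifold. That manifold contains $\K_a$, and hence the solution is a ground state. See \cite{BS,JL} for developments of this idea, and \cite{S1} for sums of a mass sub-critical and a mass super-critical power.

\subsection{A brief review of the case with potential}
Ding and Zhong \cite{DZ}, whose paper is our starting point, extended the Pohozaev manifold method to non-radial potentials $V\le0$ vanishing at infinity, with general $g$. They obtained a ground state for every $a>0$ under smallness conditions on $V$ and on its first two radial derivatives. These conditions imply $-\Delta+V\ge0$. For pure powers and small potentials, see also \cite{BMRV,MRV}.

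If $-\Delta+V$ has a negative eigenvalue, the picture changes. For \emph{small} mass, $J$ has a local minimizer with negative energy, as shown under various assumptions by Molle, Riey and Verzini \cite{MRV}. Solutions of small mass for combined powers and for periodic potentials are obtained in \cite{BQZ} and \cite{HIJ}, and radial potentials are studied in \cite{CJ}. In bounded domains the restriction to small mass was removed very recently: solutions of every mass were constructed by Soave \cite{S2} in balls, and by Wang and Chang \cite{WC} in Lipschitz domains.

To our knowledge, none of the available results gives a ground state of large mass in $\R^N$ when $-\Delta+V$ has negative spectrum. This includes the basic example
\begin{equation}\label{coul}
-\Delta u-\sum_{j=1}^M\frac{Z_j}{|x-x_j|}\,u+\lambda u=u^3\quad\text{in }\R^3,\qquad \sum_jZ_j>0 .
\end{equation}

We prove that ground states exist at every mass for a class of long-range potentials which contains \eqref{coul}, and we describe them when the mass is large. They are very different from mountain pass solutions. Although the nonlinearity is focusing, they spread out and oscillate. For \eqref{coul}, as $a\to\infty$,
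$$-e(a)\asymp a^{1/2},\qquad\lambda\asymp a^{-1/2},\qquad\text{Morse index}\asymp a^{3/4},$$
and a fixed fraction of the mass lies at distance of order $a^{1/2}$ from the nuclei. We also show that the existence theorem can fail at the borderline decay $|x|^{-2}$.

\begin{remark}
The proof uses the following earlier ideas.
\begin{itemize}
\item[(1)] To produce a solution of negative energy we adapt the scheme of Wang and Chang \cite{WC}. It combines a Galerkin approximation, a penalization of the mass (see also \cite{BES}), and a lower bound on the Morse index, which is compared with the Cwikel--Lieb--Rozenblum inequality. Index bounds of this kind go back to \cite{BL,T}, and the control of multipliers by Morse indices in Coulomb problems goes back to Lions \cite{L}.
\item[(2)] To exclude bumps escaping to infinity we use the local Pohozaev argument of Cerami, Devillanova and Solimini \cite{CDS}, which was devised for fixed frequency.
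\item[(3)] The additional ingredients are estimates valid for \emph{all} solutions of nonpositive energy, with no information on their sign or index. They are an a priori bound in the presence of several Coulomb poles (Proposition \ref{bound}) and a localization of the mass (Lemma \ref{local}). The second one matches the existence estimate up to a constant factor.
\end{itemize}
\end{remark}

Section 2 contains the hypotheses and the results. Section 3 establishes the a priori estimates and the mini-max construction, and Section 4 proves the theorems. Integrals without a domain are over $\R^N$. We write $B_r(y)$ for a ball, $B_r=B_r(0)$, and $t_\pm=\max\{\pm t,0\}$. The positive constants $c,C$ may vary, and $A\asymp B$ means $cB\le A\le CB$.

\section{Hypotheses and statement of results}

Let $N\ge3$ and $2^*=2N/(N-2)$. Our assumptions on the nonlinear term are as follows.
\begin{itemize}
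\item[(G1)] $g\in C^1(\R)$ is odd, and $|g'(s)|s^2\le CG(s)$ for all $s$.
\item[(G2)] There are $2<\alpha\le\beta<2^*$ such that $0<\alpha G(s)\le g(s)s\le\beta G(s)$ for $s\ne0$.
\item[(G3)] $\displaystyle\liminf_{s\to\infty}g(s)s/G(s)>2+4/N$.
\end{itemize}
They hold for every finite sum $g(s)=\sum c_i|s|^{q_i-2}s$ with $c_i>0$, $2<q_i<2^*$ and $\max q_i>2+4/N$. In particular, combined nonlinearities are included.

By (G2), $G(s)/s^\alpha$ is nondecreasing and $G(s)/s^\beta$ is nonincreasing on $(0,\infty)$. Hence, for each $\lambda>0$, there is a unique $\sigma(\lambda)>0$ such that
$$G\big(\sqrt{\sigma(\lambda)}\big)=\lambda\,\sigma(\lambda).$$
The function $\sigma$ is an increasing bijection of $(0,\infty)$, and
\begin{equation}\label{sigma}
\sigma(t\lambda)\le t^{2/(\alpha-2)}\sigma(\lambda)\quad\text{for }t\ge1.
\end{equation}

For the potential we consider the following conditions.
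\begin{itemize}
\item[(V1)] $V$ is measurable, $V(x)\to0$ as $|x|\to\infty$, and
$$|V(x)|\le C\Big(1+\sum_{j=1}^M|x-x_j|^{-1}\Big)$$
for finitely many distinct points $x_j$.
\item[(V2)] There are $R_0,k>0$ and $\theta\in(0,1]$ such that, for $|x|>R_0$, $V$ is of class $C^1$ and
$$c|x|^{-k}\le\langle\nabla V(x),x\rangle\le C,\qquad|\nabla V(x)|\le C|x|^{-\theta}\langle\nabla V(x),x\rangle .$$
\item[(V3)] $-\Delta+V$ has infinitely many negative eigenvalues.
\end{itemize}
All three hold for the potential in \eqref{coul}, and for $-Z(1+|x|^2)^{-\mu/2}$ with $Z>0$ and $0<\mu<2$. One may add to these any bounded function with compact support.

\begin{theorem}\label{th1}
Assume {\rm(G1)--(G3)}, {\rm(V1)} and {\rm(V2)}.
\begin{itemize}
\item[(i)] For all $a>0$ and $E<0$, the set $\{u\in\K_a:J[u]\le E\}$ is compact in $H^1(\R^N)$.
\item[(ii)] If {\rm(V3)} holds, then a ground state exists for every mass $a>0$. Its energy is negative and its frequency is positive.
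\item[(iii)] If $V$ is bounded, then, with or without {\rm(V3)}, there are $c,t_0>0$ such that the equation with potential $tV$ has a ground state of mass $a$ whenever $t\ge t_0$ and $0<a\le c\,\sigma(t)$.
\end{itemize}
\end{theorem}

Next, suppose that $\alpha>2+4/N$, as in \cite{DZ}, and that
\begin{equation}\label{tail}
\langle\nabla V(x),x\rangle\asymp|x|^{-\mu}\quad\text{for }|x|>R_0,
\end{equation}
where $0<\mu<2$. Set
$$\nu:=\frac N\mu-\frac N2>0,\qquad A(\lambda):=\sigma(\lambda)\lambda^{-N/\mu}.$$
Since $2/(\alpha-2)<N/2$, \eqref{sigma} gives
\begin{equation}\label{A}
A(t\lambda)\le t^{-\nu}A(\lambda)\quad\text{for }t\ge1.
\end{equation}
So the equation $A(\omega_a)=a$ defines a unique number $\omega_a>0$, which tends to $0$ as $a\to\infty$. Put $L_a:=\omega_a^{-1/\mu}$.

\begin{theorem}\label{th2}
Assume {\rm(G1)}, {\rm(G2)} with $\alpha>2+4/N$, {\rm(V1)}, {\rm(V2)}, and \eqref{tail} with $0<\mu<2$. Then ground states exist for every mass. For all large $a$, every ground state $u$ and its frequency $\lambda$ have the following properties, with constants depending only on $N$, $g$ and $V$.
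\begin{itemize}
\item[(i)] $-e(a)\asymp a\,\omega_a$ and $\lambda\asymp\omega_a$.
\item[(ii)] $\displaystyle\int_{cL_a\le|x|\le CL_a}u^2\ge ca$.
\item[(iii)] $u$ takes both signs in every ball $B_{C|y|^{\mu/2}}(y)$ with $C\le|y|\le cL_a$.
\item[(iv)] If $g'\ge0$, the number of negative eigenvalues of $-\Delta+V+\lambda-g'(u)$ is $\asymp\omega_a^{-\nu}$.
\end{itemize}
\end{theorem}

For $g(s)=|s|^{q-2}s$, assertion (i) reads
$$-e(a)\asymp a^{1-\tau},\qquad\lambda\asymp a^{-\tau},\qquad\tau=\frac{\mu(q-2)}{N(q-2)-2\mu}.$$

The last theorem shows that (V3) cannot be omitted from Theorem \ref{th1}(ii), and that the existence statement in Theorem \ref{th2} does not extend to $\mu=2$.

\begin{theorem}\label{th3}
Let $N\ge5$, $g(s)=|s|^{q-2}s$ with $2+4/N<q<2^*$, and $a>0$. There is a smooth radial potential $V<0$, satisfying {\rm(V1)}, {\rm(V2)} and \eqref{tail} with $\mu=2$, such that $e(a)=0$ and $J[u]>0$ for every $u\in\K_a$.
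\end{theorem}

\begin{remark}
Theorem \ref{th1} does not contain the result of \cite{DZ}, whose potentials have no bound state. We do not identify the limit of $e(a)/(a\omega_a)$, or prove that it exists. We make no claim about the stability of the ground states.
\end{remark}

\section{Pohozaev identities and a mini-max structure}

In this section we assume (G1)--(G3), (V1) and (V2). Write $\tG(s):=\frac12g(s)s-G(s)$. By (G2) and (G3), there is $p\in(2+4/N,2^*)$ such that
\begin{equation}\label{G}
\tG(s)\ge\frac{\alpha-2}2G(s),\qquad\tG(s)\ge\frac{p-2}2G(s)-Cs^2,\qquad|s|^p\le C(1+G(s)).
\end{equation}
We also have $0\le g(s)/s\le C(|s|^{\alpha-2}+|s|^{\beta-2})$, the quotient being $0$ at $s=0$. Put
$$H[u]:=\sum_j\int_{B_1(x_j)}\frac{u^2}{|x-x_j|^2}.$$
Condition (V1) and Hardy's inequality give
\begin{equation}\label{hardy}
\|Vu\|_2^2\le C\big(\|u\|_2^2+H[u]\big)\le C\|u\|_{H^1}^2,\qquad Q[u]\ge\tfrac12\|\nabla u\|_2^2-C\|u\|_2^2 .
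\end{equation}
If $u\in\K_a$ has frequency $\lambda$, testing \eqref{eq} with $u$ yields
\begin{equation}\label{energy}
Q[u]+\lambda a=\int g(u)u,\qquad J[u]=\int\tG(u)-\frac{\lambda a}2 .
\end{equation}
In particular,
\begin{equation}\label{neg}
J[u]\le0\quad\Longrightarrow\quad\lambda>-\frac{2J[u]}a\ge0\quad\text{and}\quad(\alpha-2)\int G(u)\le2\int\tG(u)\le\lambda a.
\end{equation}

We shall also work on balls. Let $\Omega$ be $\R^N$ or $B_R$ with $R\ge1$, and let $u\in H_0^1(\Omega)$, extended by zero, solve \eqref{eq} in $\Omega$. For some $r>N/2$, the coefficient $V+\lambda-g(u)/u$ is bounded in $L^r(B_1(y))$, uniformly in $y$. By the De Giorgi--Moser estimates \cite[Chapter 8]{GT}, $u$ is bounded and H\"older continuous on $\R^N$. The bounds depend on $|\lambda|$ and $\|u\|_{H^1}$, but not on $R$. Then \eqref{hardy} gives $\Delta u\in L^2(\Omega)$, so $u\in H^2(\Omega)$.

\begin{lemma}\label{ident}
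Let $u$ be as above, let $\mathbf n$ be the outer normal to $\partial\Omega$, and put $\mathcal L:=\frac12|\nabla u|^2+\frac\lambda2u^2-G(u)$. For $\varphi\in C_c^\infty(\R^N)$ and $X\in C_c^\infty(\R^N,\R^N)$,
\begin{align}
&\int\varphi\big(|\nabla u|^2+(V+\lambda)u^2-g(u)u\big)=\frac12\int u^2\Delta\varphi,\label{N}\\
&\int\big(\langle DX\,\nabla u,\nabla u\rangle-\mathcal L\dv X\big)+\int Vu\langle X,\nabla u\rangle=\frac12\int_{\partial\Omega}|\nabla u|^2\langle X,\mathbf n\rangle .\label{P}
\end{align}
If $X$ is supported in $\{|x|>R_0\}$, then
\begin{equation}\label{PV}
\int Vu\langle X,\nabla u\rangle=-\frac12\int\big(\langle\nabla V,X\rangle+V\dv X\big)u^2 .
\end{equation}
Finally, write $V=V_1+V_2$, where $V_1=\chi V$, $\chi\in C_c^\infty(\R^N)$, and $\chi=1$ on $B_{R_0+1}$. If $\Omega=\R^N$, then
\begin{equation}\label{virial}
\|\nabla u\|_2^2-N\int\tG(u)=\frac12\int\langle\nabla V_2,x\rangle u^2-\int V_1u\Big(\langle x,\nabla u\rangle+\frac N2u\Big).
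\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation by $\varphi u$ and by $\langle X,\nabla u\rangle$, and integrate by parts. This gives \eqref{N} and \eqref{P}, and one more integration by parts gives \eqref{PV}. For \eqref{virial}, take $X=\chi(x/\rho)x$ in \eqref{P}, treat the term with $V_2$ as in \eqref{PV}, and let $\rho\to\infty$. This is allowed because $V_2$ and $\langle\nabla V_2,x\rangle$ are bounded. Then add $N/2$ times the first identity in \eqref{energy}.
\end{proof}

At a pole $x_j\neq0$, Hardy's inequality bounds the last term in \eqref{virial} only by a multiple of $\|\nabla u\|_2^2$, and the constant need not be small. For solutions one can do better.

\begin{lemma}\label{pole}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that every solution $u\in H^1(\R^N)$ of \eqref{eq} with $\lambda>0$ satisfies
$$H[u]\le\varepsilon T+C_\varepsilon,\qquad\text{where }T:=1+\lambda+\|\nabla u\|_2^2+\int G(u).$$
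\end{lemma}

\begin{proof}
Fix a pole and move it to the origin. Choose $r_1\in(0,1/2)$ such that $|V|\le C/|x|$ in $B_{2r_1}$, and put
$$Y(r):=\int_{B_r}\Big(|\nabla u|^2+G(u)+\frac{u^2}{|x|^2}\Big).$$
By Hardy's inequality, $Y(r)\le CT$. For $r\le r_1$, let $\psi$ be a standard cutoff function, equal to $1$ on $B_r$ and supported in $B_{2r}$.

Since $\beta<2^*$, we can fix $\xi$ with $\frac{N-2}2<\xi<\frac N\beta$. We add \eqref{P}, with $X=\psi^2x$, to $\xi$ times \eqref{N}, with $\varphi=\psi^2$. The terms that contain neither $\lambda$, nor $V$, nor a derivative of $\psi$ are
$$\int\psi^2\Big[\Big(\xi-\frac{N-2}2\Big)|\nabla u|^2+NG(u)-\xi g(u)u\Big]\ge c\int\psi^2\big(|\nabla u|^2+G(u)\big).$$
The terms that contain $\lambda$ or $V$ are bounded by
$$C\int_{B_{2r}}\Big(\lambda u^2+\frac{u^2}{|x|}+|u||\nabla u|\Big)\le C(\lambda r^2+r)Y(2r).$$
The remaining terms are supported in $B_{2r}\setminus B_r$, and are bounded by $C(Y(2r)-Y(r))$. Applying also Hardy's inequality to $\psi u$, we obtain
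$$Y(r)\le C_1\big(Y(2r)-Y(r)\big)+C_1(\lambda r^2+r)Y(2r).$$

We now use Widman's hole-filling device \cite{W}. Put $\rho:=c_1T^{-1/2}$, where $c_1\le r_1$ and $C_1(c_1^2+c_1)\le1/2$. For $r\le\rho$ we get
$$Y(r)\le\vartheta Y(2r),\qquad\vartheta:=\frac{C_1+1/2}{C_1+1}<1 .$$
Thus $Y(2^{-m}\rho)\le C\vartheta^mT$ for every integer $m\ge1$. Since $p<2^*$, H\"older's inequality and \eqref{G} give
$$\int_{2^{-m}\rho<|x|<1}\frac{u^2}{|x|^2}\le C\|u\|_{L^p(B_1)}^2(2^{-m}\rho)^{N(1-2/p)-2}\le C_mT^{1-\eta},$$
where $\eta=\frac{N(p-2)-4}{2p}\in(0,1)$. Choose $m$ large, apply Young's inequality to $C_mT^{1-\eta}$, and sum over the poles.
\end{proof}

\begin{proposition}\label{bound}
For every $a_0>0$ there is $C$ with the following property. If $a\ge a_0$, $u\in\K_a$ and $J[u]\le0$, then $\|\nabla u\|_2^2\le Ca$ and $0<\lambda\le C$.
\end{proposition}

\begin{proof}
Put $K=\|\nabla u\|_2^2$, $\Gamma=\int G(u)$ and $S=K+\Gamma$. By \eqref{hardy}--\eqref{neg},
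\begin{equation}\label{lam}
0<\lambda\le C+\beta\Gamma/a .
\end{equation}
Hence $T\le C(1+S)$, and Lemma \ref{pole} gives $H[u]\le\varepsilon S+C_\varepsilon a$ for every $\varepsilon>0$. We insert this in \eqref{hardy} and \eqref{virial}, and use the Cauchy--Schwarz inequality. After renaming $\varepsilon$,
$$\Big|K-N\int\tG(u)\Big|+\int|V|u^2\le\varepsilon S+C_\varepsilon a .$$
Now \eqref{G} and $J[u]\le0$ yield, respectively,
$$\frac{N(p-2)}2\Gamma\le K+\varepsilon S+C_\varepsilon a,\qquad K\le2\Gamma+\varepsilon S+C_\varepsilon a .$$
Since $N(p-2)/2>2$, it follows that $S\le C\varepsilon S+C_\varepsilon a$. For small $\varepsilon$ this gives $S\le Ca$, and \eqref{lam} completes the proof.
\end{proof}

The next lemma follows the idea of \cite{CDS}.

\begin{lemma}\label{compact}
Suppose that $\Omega_n=\R^N$ for all $n$, or that $\Omega_n=B_{R_n}$ with $R_n\to\infty$. Let $u_n\in H_0^1(\Omega_n)$ solve \eqref{eq} in $\Omega_n$ with frequency $\lambda_n\to\lambda>0$. If $(u_n)$ is bounded in $H^1(\R^N)$, then a subsequence converges in $H^1(\R^N)$ to a solution of \eqref{eq}.
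\end{lemma}

\begin{proof}
Choose $\delta>0$ and $R'>R_0$ such that $g(s)/s\le\lambda/4$ for $|s|\le\delta$, and $|V|\le\lambda/4$ outside $B_{R'}$. We may assume $\lambda_n\ge3\lambda/4$. Put
$$Z_n:=\{|u_n|\ge\delta\}\cup\overline{B_{R'}}.$$
By Kato's inequality, $\Delta|u_n|\ge\frac\lambda4|u_n|$ weakly in $\R^N\setminus Z_n$. On the largest ball centered at $x$ that avoids $Z_n$, compare $|u_n|$ with a multiple of $z\mapsto\sum_i\cosh\big(\frac{\sqrt\lambda}2(z_i-x_i)\big)$, where $z_i,x_i$ denote coordinates. Since the $u_n$ are uniformly bounded, this gives
\begin{equation}\label{decay}
|u_n(x)|\le Ce^{-c\dist(x,Z_n)} .
\end{equation}

We claim that the sets $Z_n$ are uniformly bounded. Otherwise, along a subsequence, there are points $y_n$ with $|y_n|\to\infty$ and $|u_n(y_n)|\ge\delta$. The uniform H\"older bound shows that
\begin{equation}\label{bump}
|u_n(z)|\ge\delta\quad\Longrightarrow\quad\int_{B_1(z)}u_n^2\ge c .
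\end{equation}
Hence there is $m$, independent of $n$, such that $\{|u_n|\ge\delta\}$ contains at most $m$ points with mutual distances at least $2$. So, for large $n$, one of the $m+1$ radii $\rho_n=5^i|y_n|^{\theta/2}$, $0\le i\le m$, satisfies
$$Z_n\cap\{\rho_n\le|x-y_n|\le4\rho_n\}=\emptyset .$$
By \eqref{decay} and \eqref{N},
\begin{equation}\label{neck}
\int_{2\rho_n\le|x-y_n|\le3\rho_n}\big(|\nabla u_n|^2+u_n^2+G(u_n)\big)\le Ce^{-c\rho_n}.
\end{equation}

Let $\chi_n\geq0$ be a standard cutoff function, equal to $1$ on $B_{2\rho_n}(y_n)$ and supported in $B_{3\rho_n}(y_n)$. Apply \eqref{P} and \eqref{PV} with $X=\chi_ny_n$. The derivatives of $X$ are supported in the annulus of \eqref{neck}, so
\begin{equation}\label{force}
\int\chi_n\langle\nabla V,y_n\rangle u_n^2+\int_{\partial\Omega_n}\chi_n|\nabla u_n|^2\langle y_n,\mathbf n\rangle\le C|y_n|e^{-c\rho_n}.
\end{equation}
For large $n$, we have $\langle y_n,x\rangle>0$ on the support of $\chi_n$. The boundary term, if present, is therefore nonnegative. On the same set, (V2) gives
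$$\langle\nabla V(x),y_n\rangle\ge\big(1-C\rho_n|y_n|^{-\theta}\big)\langle\nabla V(x),x\rangle\ge c|y_n|^{-k}.$$
From \eqref{bump} and \eqref{force} we deduce $c|y_n|^{-k}\le C|y_n|\exp(-c|y_n|^{\theta/2})$. This is impossible for large $n$, and the claim follows.

By \eqref{decay}, a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^s$ for $2\le s<2^*$. The limit solves \eqref{eq}. Also $\int g(u_n)u_n\to\int g(u)u$, and $\int Vu_n^2\to\int Vu^2$ by \eqref{hardy}. Testing the equations with $u_n$ and $u$, we conclude that $\|\nabla u_n\|_2\to\|\nabla u\|_2$.
\end{proof}

We turn to the construction of solutions. The next lemma is a finite-dimensional form of the index estimates in \cite{BL,T}; compare \cite[Appendix A]{WC}. We include a proof.

\begin{lemma}\label{even}
Let $B$ be a closed ball centered at $0$ in $\R^m$. Let $F\in C^2(\R^m)$ be even, with $\langle\nabla F(x),x\rangle<0$ on $\partial B$, and let $E$ be a subspace of dimension $d\ge1$. Then $F$ has a critical point $x\in B$ such that $F(x)\le\max_{E\cap B}F$ and $F''(x)$ has at least $d$ nonpositive eigenvalues.
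\end{lemma}

\begin{proof}
The conclusion passes to limits in $C^2(B)$. After mollifying $F$ and adding a small generic quadratic form, we may assume by Sard's theorem that $F$ is a smooth even Morse function. Put $b=\max_{E\cap B}F$, and suppose that every critical point in $B\cap\{F\le b\}$ has index at most $d-1$.

The flow of $\dot x=\nabla F(x)$ is odd, is transversal to $\partial B$, and maps $B$ into itself for positive times. Each trajectory in $B$ converges to a critical point. The stable manifold of a critical point of index $i$ has dimension $i$. Hence the points of $\partial B$ whose trajectories converge to a point of $\{F\le b\}$ form a finite union $\Sigma$ of immersed manifolds of dimension at most $d-2$. For $d=1$ the set $\Sigma$ is empty.

Since $(m-d)+(d-2)<m-1$, a generic great sphere $S\subset\partial B$ of dimension $m-d$ misses $\Sigma$. By compactness, the flow carries $S$ into $B\cap\{F>b\}$ in finite time, and this set does not meet $E$. Projecting onto $E^\perp$, we obtain an odd continuous map from $S$ into $\R^{m-d}\setminus\{0\}$. This contradicts the Borsuk--Ulam theorem.
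\end{proof}

We use the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}: if $N\ge3$ and $0\le W\in L^{N/2}(\R^N)$, then $-\Delta-W$ has at most $C_N\int W^{N/2}$ negative eigenvalues.

\begin{lemma}\label{clr}
There is a constant $C_*$, depending only on $N$ and $g$, with the following property. Let $a,\Lambda>0$, and let $u\in H^1(\R^N)$ satisfy $2\int\tG(u)\le\Lambda a$. Then every subspace of $H^1(\R^N)$ on which $Q[v]+\int(\Lambda-g'(u))v^2\le0$ has dimension at most
$$D(\Lambda,a):=C_*\int\Big(V+\frac\Lambda4\Big)_-^{N/2}+C_*\frac{a\Lambda^{N/2}}{\sigma(\Lambda)}<\infty .$$
\end{lemma}

\begin{proof}
Finiteness follows from (V1). On such a subspace the form of $-\Delta-W$ is negative definite, where
$$W=(V+\Lambda/4)_-+(g'(u)-\Lambda/4)_+ .$$
If $g'(s)>\Lambda/4$, then $G(s)/s^2\ge c\Lambda$ by (G1). Hence, by (G2), $|s|\ge s_0:=c_0\sqrt{\sigma(\Lambda)}$, where $c_0\in(0,1]$ depends only on $g$. Since $G(s)/s^{2^*}$ decreases on $(0,\infty)$, for such $s$ we have
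$$g'(s)^{N/2}\le CG(s)\Big(\frac{G(s)}{|s|^{2^*}}\Big)^{\frac{N-2}2}\le\frac{CG(s)}{s_0^2}\Big(\frac{G(s_0)}{s_0^2}\Big)^{\frac{N-2}2}\le C\frac{\Lambda^{N/2-1}}{\sigma(\Lambda)}G(s).$$
As $\int G(u)\le\Lambda a/(\alpha-2)$, the Cwikel--Lieb--Rozenblum inequality gives the result.
\end{proof}

For $\kappa>0$, let $n(\kappa)$ be the number of eigenvalues of $-\Delta+V$ in $(-\infty,-\kappa)$, counted with multiplicity. It is finite by (V1).

\begin{proposition}\label{exist}
If $0<\kappa<\Lambda$ and $n(\kappa)>D(\Lambda,a)$, then there is $u\in\K_a$ with $J[u]\le-\kappa a/2$.
\end{proposition}

\begin{proof}
Choose a subspace $E\subset C_c^\infty(\R^N)$ of dimension $n(\kappa)$ on which $Q[v]\le-\kappa\|v\|_2^2$. Fix $R$ so large that $E\subset C_c^\infty(B_R)$. Let $(E_m)_{m\ge2}$ be increasing finite-dimensional subspaces of $C_c^\infty(B_R)$, which contain $E$ and whose union is dense in $H_0^1(B_R)$.

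Let $\ell_m$ be a smooth nonincreasing function, equal to $\Lambda$ on $(-\infty,a-a/m]$ and to $\kappa$ on $[a,\infty)$. Define
$$h_m(t):=\int_a^t\ell_m(s)\,ds,\qquad F_m(v):=J[v]+\tfrac12h_m(\|v\|_2^2)\quad(v\in E_m).$$
The function $F_m$ is even and of class $C^2$. Since $g(s)s\ge c|s|^\alpha-C$, we have $F_m'(v)v<0$ on large spheres of $E_m$. Since $h_m(t)\le\kappa(t-a)$ and $G\ge0$, we have $F_m\le-\kappa a/2$ on $E$. Lemma \ref{even} provides a critical point $v_m$ with $F_m(v_m)\le-\kappa a/2$, whose Hessian is nonpositive on a subspace of dimension $n(\kappa)$.

Put $a_m=\|v_m\|_2^2$ and $\lambda_m=\ell_m(a_m)\in[\kappa,\Lambda]$. The identity $F_m'(v_m)v_m=0$ gives
\begin{equation}\label{level}
\int\tG(v_m)+\frac12\big(h_m(a_m)-\lambda_ma_m\big)=F_m(v_m)\le-\frac{\kappa a}2 .
\end{equation}
If $a_m\ge a$, then $h_m(a_m)-\lambda_ma_m=-\kappa a$ and $\int\tG(v_m)>0$, which contradicts \eqref{level}. So $a_m<a$. By concavity,
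$$h_m(a_m)-\lambda_ma_m\ge h_m(0)\ge-\Lambda a,$$
and hence $2\int\tG(v_m)\le\Lambda a$. If $a_m\le a-a/m$, then $\lambda_m=\Lambda$ and $\ell_m'(a_m)=0$. The Hessian is then the restriction of the form in Lemma \ref{clr}, so $n(\kappa)\le D(\Lambda,a)$, contrary to the assumption. Therefore
$$a-\frac am<a_m<a,\qquad J[v_m]\le-\frac{\kappa a}2+\frac{\Lambda a}{2m}.$$

Moreover $Q[v_m]\le\int g(v_m)v_m\le C\Lambda a$. By \eqref{hardy}, $v_m$ is bounded in $H^1$, independently of $m$ and $R$. Let $m\to\infty$ along a subsequence and use Rellich's theorem. The weak limit $u_R\in H_0^1(B_R)$ solves \eqref{eq} in $B_R$ with a frequency in $[\kappa,\Lambda]$. It has mass $a$, and $J[u_R]\le-\kappa a/2$. Finally, let $R\to\infty$ and apply Lemma \ref{compact}.
\end{proof}

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) By Proposition \ref{bound} and \eqref{neg}, the set is bounded in $H^1$, and the corresponding frequencies lie in $[-2E/a,C]$. Lemma \ref{compact} gives compactness. In particular, a ground state exists as soon as $\K_a$ contains a function of negative energy.

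(ii) By (V3), $n(\kappa)\to\infty$ as $\kappa\to0$. Given $a>0$, we can choose $\kappa\in(0,1)$ with $n(\kappa)>D(1,a)$. Now apply Proposition \ref{exist}, part (i) and \eqref{neg}.

(iii) By (V1) and (V2), there is $v>0$ such that $V\le-2v$ on some cube. For large $t$, this cube contains at least $ct^{N/2}$ disjoint cubes whose first Dirichlet eigenvalue is $tv$. Hence $-\Delta+tV$ has at least $ct^{N/2}$ eigenvalues below $-1$. Take $\Lambda=4t(1+\|V\|_\infty)$. For the potential $tV$ the first term of $D(\Lambda,a)$ vanishes, so $D(\Lambda,a)\le Cat^{N/2}/\sigma(t)$. If $a/\sigma(t)$ is small enough, Proposition \ref{exist} applies with $\kappa=1$, and we conclude by (i).
\end{proof}

The lower bound on $e(a)$ comes from the next lemma. Far from the origin the equation is almost autonomous and mass super-critical, so the mass located there contributes positive energy. A solution of nonpositive energy must therefore keep part of its mass where $|V|$ is at least comparable with $\lambda$.

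\begin{lemma}\label{local}
Under the assumptions of Theorem \ref{th2}, let $a\ge1$, and let $u\in\K_a$ have frequency $\lambda$ and energy $J[u]\le0$. Then, with constants independent of $a$ and $u$,
$$\int_{|x|\le C\lambda^{-1/\mu}}u^2\ge ca\qquad\text{and}\qquad\lambda\le C\omega_a .$$
\end{lemma}

\begin{proof}
Integrating \eqref{tail} along rays gives $-V\asymp|x|^{-\mu}$ for $|x|>R_0$. By Proposition \ref{bound}, $0<\lambda\le C$. Given $\varepsilon\in(0,1)$, we can therefore choose $L=C_\varepsilon\lambda^{-1/\mu}>R_0$ such that
\begin{equation}\label{far}
|V(x)|+\langle\nabla V(x),x\rangle+|x|^{-2}\le\varepsilon\lambda\quad\text{for }|x|\ge L .
\end{equation}
Fix a smooth function $0\le\varphi\le1$, equal to $0$ on $B_1$ and to $1$ outside $B_2$, and put $\varphi_r=\varphi(\cdot/r)$. For $r\ge L$, a cutoff at infinity shows that \eqref{N} holds for $\varphi_r$. In the same way \eqref{P}, with its potential term rewritten by \eqref{PV}, holds for $X=\varphi_rx$.

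From \eqref{N} with $\varphi_L$, \eqref{far} and \eqref{neg}, we get
$$\int_{|x|\ge2L}\big(|\nabla u|^2+\lambda u^2+G(u)\big)\le C\lambda a,$$
with $C$ independent of $\varepsilon$. Hence there is $r=2^iL$, with $1\le i\le\lceil1/\varepsilon\rceil$, such that
\begin{equation}\label{shell}
\int_{r\le|x|\le2r}\big(|\nabla u|^2+\lambda u^2+G(u)\big)\le C\varepsilon\lambda a .
\end{equation}
Put
$$K=\int\varphi_r|\nabla u|^2,\quad a'=\int\varphi_ru^2,\quad\Gamma=\int\varphi_rG(u),\quad\widetilde\Gamma=\int\varphi_r\tG(u).$$
In view of \eqref{far} and \eqref{shell}, the two identities become
$$K+\lambda a'-2\Gamma=2\widetilde\Gamma+O(\varepsilon\lambda a),\qquad K=\frac N2\big(K+\lambda a'-2\Gamma\big)+O(\varepsilon\lambda a).$$
Thus $K=N\widetilde\Gamma+O(\varepsilon\lambda a)$, and by \eqref{G},
$$\lambda a'=2\Gamma-(N-2)\widetilde\Gamma+O(\varepsilon\lambda a)\le b\,\widetilde\Gamma+C\varepsilon\lambda a,\qquad b:=\frac4{\alpha-2}-(N-2).$$
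The condition $2+4/N<\alpha<2^*$ says exactly that $0<b<2$. By \eqref{neg}, $\widetilde\Gamma\le\lambda a/2$, so $a'\le(b/2+C\varepsilon)a$. We fix $\varepsilon$ with $b/2+C\varepsilon<1$. Since $\int_{B_{2r}}u^2\ge a-a'$, the first assertion follows.

Next, let $t\ge1$. If $s^2\ge t^2\sigma(\lambda)$, then $G(s)\ge t^{\alpha-2}\lambda s^2$. Together with \eqref{neg}, this gives
\begin{equation}\label{ball}
\int_{B_\rho}u^2\le Ct^2\sigma(\lambda)\rho^N+Ct^{2-\alpha}a\qquad\text{for all }\rho>0 .
\end{equation}
Take $\rho=C\lambda^{-1/\mu}$ and $t$ a large constant. By the first assertion, $a\le CA(\lambda)$. If $\lambda\ge\omega_a$, then \eqref{A} gives $a\le C(\lambda/\omega_a)^{-\nu}a$. Hence $\lambda\le C\omega_a$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For small $\kappa$ we have $V\le-3\kappa$ on $\{R_0<|x|<c\kappa^{-1/\mu}\}$. As $\mu<2$, this set contains at least $c\kappa^{-\nu}$ disjoint cubes with first Dirichlet eigenvalue $\kappa$. Therefore
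\begin{equation}\label{count}
n(\kappa)\ge c\kappa^{-\nu}.
\end{equation}
In particular (V3) holds, and ground states exist by Theorem \ref{th1}. Also, for small $\Lambda$,
$$\int(V+\Lambda/4)_-^{N/2}\le C+C\int_{|x|\le C\Lambda^{-1/\mu}}|x|^{-\mu N/2}dx\le C\Lambda^{-\nu}.$$
Since $a=\sigma(\omega_a)\omega_a^{-N/\mu}$, it follows from \eqref{sigma} that, for large $a$,
\begin{equation}\label{Dw}
D(\Lambda,a)\le C\omega_a^{-\nu}\quad\text{whenever }\Lambda\asymp\omega_a .
\end{equation}

(i) By \eqref{count} and \eqref{Dw}, Proposition \ref{exist} applies with $\Lambda=\omega_a$ and $\kappa=c_1\omega_a$, where $c_1$ is a small constant. For a ground state with frequency $\lambda$, \eqref{neg} and Lemma \ref{local} then give
$$c_1\omega_a\le-\frac{2e(a)}a<\lambda\le C\omega_a .$$

(ii) By (i) and Lemma \ref{local}, the ball $B_{CL_a}$ carries mass at least $ca$. By (i), \eqref{sigma} and \eqref{ball}, the mass in $B_{\delta L_a}$ is at most $C(t^2\delta^N+t^{2-\alpha})a$. This is less than $ca/2$ if we first take $t$ large and then $\delta$ small.

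(iii) If $2R_0<|y|\le cL_a$ with $c$ small, then (i) gives $-V-\lambda\ge c_2|y|^{-\mu}$ on $B_{|y|/2}(y)$. Choose $C_2$ so that the first Dirichlet eigenvalue $\lambda_B$ of $B:=B_{C_2|y|^{\mu/2}}(y)$ is less than $c_2|y|^{-\mu}$. For large $|y|$ we have $B\subset B_{|y|/2}(y)$.

Suppose that $u\ge0$ on $B$, and let $\phi>0$ be the first eigenfunction of $B$. Green's formula and the equation give
$$\lambda_B\int_Bu\phi\ge\int_B(-\Delta u)\phi\ge c_2|y|^{-\mu}\int_Bu\phi .$$
Hence $u=0$ on $B$. Unique continuation in the connected set $\R^N\setminus\{x_1,\dots,x_M\}$ gives $u\equiv0$, which is false. The same argument applies to $-u$.

(iv) If $g'\ge0$, the number of negative eigenvalues is at least $n(\lambda)$. By \eqref{neg} and Lemma \ref{clr}, it is at most $D(\lambda,a)$. Now use (i), \eqref{count} and \eqref{Dw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We add wells at larger and larger scales. Each well is tuned so that it creates a local minimizer with very small positive energy.

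\emph{Step 1: the setting.} Put $\gamma=N(q-2)/2>2$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\int G(u)\le C\|\nabla u\|_2^\gamma\quad\text{if }\|u\|_2^2\le a .
\end{equation}
Fix $\delta>0$ so small that $\int G(u)\le\frac14\|\nabla u\|_2^2$ on
$$\D:=\big\{u\in H^1_{\rm rad}(\R^N):\ \|u\|_2^2\le a,\ \|\nabla u\|_2^2\le\delta\big\}.$$
The set $\D$ is weakly compact. The functional $\int G(u)$ is weakly continuous on it, by the compactness of the radial embedding. Thus the energy is weakly lower semicontinuous on $\D$ for every bounded potential that vanishes at infinity.

Let $W_L(x):=L^2(L^2+|x|^2)^{-2}$, and let $t_*$ be the infimum of $\|\nabla u\|_2^2/\int W_Lu^2$ over $D^{1,2}(\R^N)\setminus\{0\}$. By scaling, $t_*$ does not depend on $L$. The potential will be $V=\lim V^{(n)}$, where
$$V^{(n)}:=-\frac1{L_0^2+|x|^2}-\sum_{i=1}^nt_iW_{L_i},\qquad0<t_i\le t_*,\quad L_i\ge2L_{i-1}.$$
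Any such $V$ is smooth, negative and radially increasing, and $\|V\|_\infty\le(1+t_*)L_0^{-2}$. We have $\sum_iW_{L_i}\le C|x|^{-2}$ and $0\le-\langle\nabla W_L,x\rangle\le4W_L$. Hence $V$ satisfies (V1), (V2) and \eqref{tail} with $\mu=2$. Fix $L_0$ so large that
\begin{equation}\label{small}
a(1+t_*)L_0^{-2}\le\delta\min\{1/4,\,1-2/\gamma\}.
\end{equation}

\emph{Step 2: the induction.} Denote by $Q_n$ and $J_n$ the functionals associated with $V^{(n)}$. We shall maintain the properties
\begin{equation}\label{ind}
Q_n[u]\ge\eta_n\|\nabla u\|_2^2\ \text{ on }D^{1,2}(\R^N),\qquad J_n>0\ \text{ on }\D\setminus\{0\},
\end{equation}
for some $\eta_n>0$. For $n=0$ they follow from Hardy's inequality, with $\eta_0=5/9$, and from the choice of $\delta$.

Suppose that \eqref{ind} holds for $n-1$ and that $L_n$ has been chosen, starting with $L_1=2L_0$. Let
$$\bar t:=\inf_{u\in D^{1,2}\setminus\{0\}}\frac{Q_{n-1}[u]}{\int W_{L_n}u^2}\in(0,t_*].$$
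Since $W_{L_n}\in L^{N/2}$, the infimum is attained by a positive function $\phi$. It is unique up to a constant factor, and hence radial. It solves $-\Delta\phi=U\phi$, where $U$ is a rational function of $r=|x|$ and $U=r^{-2}+O(r^{-4})$. Infinity is a regular singular point of this ordinary differential equation, with exponents
$$-\frac{N-2}2\pm\sqrt{\frac{(N-2)^2}4-1}.$$
The condition $\phi\in L^{2^*}$ selects the minus sign. The square root exceeds $1$ because $N\ge5$, so $\phi\in L^2$.

Put $I_t[u]:=J_{n-1}[u]-\frac t2\int W_{L_n}u^2$. For small $s>0$ we have $s\phi\in\D$ and $I_{\bar t}[s\phi]=-\int G(s\phi)<0$. Hence there is $t'\in(0,\bar t)$ such that $I_{t'}$ takes a negative value on $\D$. For $t\le t'$,
\begin{equation}\label{coer}
Q_{n-1}[u]-t\int W_{L_n}u^2\ge\eta_n\|\nabla u\|_2^2,\qquad\eta_n:=(1-t'/\bar t\,)\eta_{n-1}.
\end{equation}
If $u\in\D\setminus\{0\}$ and $I_{t'}[u]\le0$, then $\int G(u)\ge\frac{\eta_n}2\|\nabla u\|_2^2$. Combined with \eqref{GN}, this bounds $\int G(u)$ below by a positive constant. So there is $b_n\in(0,1/n)$ such that $\int G(u)>b_n$ for all such $u$. Define the nonempty, weakly compact sets
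$$\D_n:=\Big\{u\in\D:\int G(u)\ge b_n\Big\},\qquad\Sigma_n:=\Big\{u\in\D:\int G(u)=b_n\Big\}.$$
Then $\zeta_n:=\min_{\Sigma_n}I_{t'}>0$. The function $t\mapsto\min_{\D_n}I_t$ is continuous, positive at $0$, and negative at $t'$. We choose $t_n\in(0,t')$ such that
$$0<m_n:=\min_{\D_n}I_{t_n}<\min\{\zeta_n/2,\ 1/n,\ \delta/8\}.$$
Now $J_n=I_{t_n}$ is positive on $\D_n$. At the other nonzero points of $\D$ we have $J_n\ge I_{t'}>0$. Together with \eqref{coer}, this proves \eqref{ind} for $n$. Finally, choose $L_{n+1}\ge2L_n$ with $2at_*L_{n+1}^{-2}\le m_n$.

\emph{Step 3: the conclusion.} We have $0\le V^{(n)}-V\le2t_*L_{n+1}^{-2}$. Hence $J_n-m_n/2\le J\le J_n$ on $\D$, and so
\begin{equation}\label{final}
\frac{m_n}2\le\min_{\D_n}J\le m_n<\min_{\Sigma_n}J .
\end{equation}
Since $b_n\to0$, it follows that $J>0$ on $\D\setminus\{0\}$.

Let $u_n$ minimize $J$ on $\D_n$. By \eqref{final}, $u_n\notin\Sigma_n$. Also $\|\nabla u_n\|_2^2<\delta$, since otherwise \eqref{small} would give $J[u_n]\ge\delta/8$. The function
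$$s\mapsto J[su_n]=\frac{s^2}2Q[u_n]-s^q\int G(u_n)$$
has no local minimum in $(0,\infty)$, so $\|u_n\|_2^2=a$. Thus $u_n$ is a local minimizer of $J$ among radial functions of mass $a$. As $V$ is radial, $u_n\in\K_a$. Moreover $0<J[u_n]<1/n$.

It remains to exclude $u\in\K_a$ with $J[u]\le0$. Since $V$ is smooth, \eqref{virial} becomes
$$\|\nabla u\|_2^2-\gamma\int G(u)=\frac12\int\langle\nabla V,x\rangle u^2\ge0 .$$
For such a solution we would therefore have
$$0\ge J[u]\ge\Big(\frac12-\frac1\gamma\Big)\|\nabla u\|_2^2-\frac a2\|V\|_\infty ,$$
and $\|\nabla u\|_2^2\le\delta$ by \eqref{small}. The Schwarz symmetrization $u^*$ of $|u|$ would belong to $\D\setminus\{0\}$. Since $-V$ is positive and radially decreasing, we would get $J[u^*]\le J[u]\le0$, a contradiction. Hence $J>0$ on $\K_a$, and $e(a)=0$.
\end{proof}

\end{document}
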